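\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\head}{\operatorname{head}}

\title[Charged hypermaps via shortest paths]{Bijections for charged planar hypermaps via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi and Fusy proved that planar hypermaps in which the length of a cycle is
bounded below by the charge it encloses are in bijection with weighted plane
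trees called hypermobiles. Their theorem contains the bijections for maps and
hypermaps with prescribed girth and face degrees. We give a short,
self-contained proof of it, for arbitrary real charges and for the three types
of rooting at once. The weights of the hypermobile are read as a flow in a
planar network, and the hypermobile is obtained as the complement of a
shortest-path tree in the dual network.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{planar map} is a connected graph drawn on the sphere without crossings,
where two drawings are identified if an orientation-preserving homeomorphism
takes one to the other. Many of the counting formulas for maps, starting with
those of Tutte~\cite{Tu}, have been explained by bijections with decorated
trees, following Cori and Vauquelin~\cite{CV} and Schaeffer~\cite{Sc}.
A \emph{hypermap} is a planar map whose faces are colored dark and light, with
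one face of each color along every edge. Ordinary maps correspond to the case
where all dark faces have degree~$2$. Bijections for hypermaps have been used to
count constellations~\cite{BMS00} and to solve the Ising model on random
maps~\cite{BMS02}; see also~\cite{BDG}.

Bernardi and Fusy~\cite{BF} placed these constructions, and their own
bijections for maps of prescribed girth~\cite{BFa,BFb}, in a common framework.
Every vertex and face of a hypermap is given a real \emph{charge}, and the
boundary of a region must be at least as long as the charge inside it. Their
main theorem (Theorem~\ref{thm:main} below) is a bijection between such charged
hypermaps and weighted plane trees defined by local conditions. It has two
ingredients: a \emph{master bijection} between oriented hypermaps and trees
(Theorem~\ref{thm:master}), and the existence of a \emph{canonical orientation}
for each charged hypermap (Theorem~\ref{thm:canonical}).

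The second ingredient is the hard one. The proof in \cite[Section~10]{BF} first
assumes that the outer face is light and that every light face has charge equal
to its degree. It establishes a Hall-type criterion for hyperflows, builds a
minimal hyperflow by pushing cycles, transfers minimality and accessibility to
the hypermap, and perturbs the charges to control the outer edges. The
assumption on light faces is then lifted by subdividing the edges and inserting
large auxiliary faces. Two more reductions give the other rootings.

In this article we replace all of these steps by one shortest-path computation.
The same dual tree also gives a short proof of the master bijection. We use no
result of~\cite{BF}, and the only outside tools are elementary facts about planar
duality, parenthesis words and shortest paths. The bijections obtained are those
of~\cite{BF}, so the counting results deduced there from them are unchanged, and
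we do not repeat them.

\medskip
\noindent\textbf{The proof: a preview.}
Each edge $e$ of a hypermap offers two possible edges to the tree. One joins the
light face of $e$ to its dark face, and the other joins its dark face to its
head. View both as arcs of a planar network. Up to signs, the weights of the
tree are then a non-negative flow with prescribed demands, and the cycle-length
constraints are the cut conditions for this flow. In a planar network a feasible
flow can be computed from distances in the dual, and this flow vanishes on the
arcs crossed by a shortest-path tree. Now each face of our network, apart from
the root face, is entered by exactly two dual arcs, and \emph{they come from the
same edge of the hypermap}. So the shortest-path tree discards one of these two
arcs, and what remains is the tree we are looking for. The strict inequalities
among the constraints are what is needed to break ties.

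\medskip
\noindent\textbf{Relation with earlier work.}
The definitions, constructions and theorems of Sections~\ref{sec:master}
to~\ref{sec:ingirth} are those of~\cite{BF}. Our argument for the necessity of
the constraints is theirs, rewritten in terms of flows, and the property of
chords used in Section~\ref{sec:open-close} also appears in their proof. The
closure of a tree goes back to Schaeffer~\cite{Sc}, and the link between minimal
accessible orientations and spanning trees to Bernardi~\cite{Be}.

Computing planar flows from dual distances is a classical method, due to
Hassin~\cite{Ha} and, for prescribed demands, to Miller and Naor~\cite{MN}. The
resulting flow is extremal in the lattice of Khuller, Naor and
Klein~\cite{KNK}; see~\cite{Fe} for the analogue for orientations. K\'alm\'an and
Murakami~\cite{KM}, and in more generality K\'alm\'an and
T\'othm\'er\'esz~\cite{KT,To}, showed that spanning trees dual to arborescences
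triangulate root polytopes. This is a polyhedral counterpart of
Theorem~\ref{thm:canonical} for generic charges, where there are no ties.
Distances in the hypermap itself underlie the mobiles of~\cite{BDG} and the
slice decompositions of~\cite{BG,AB}; our distances are measured in a different
graph and depend on the charges. What we add is the network, in which negative
and positive weights are handled together, and the rule for ties.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:master} presents the master bijection.
Section~\ref{sec:charged} states the results on charged hypermaps, and
Section~\ref{sec:ingirth} specializes them to hypermaps of given ingirth.
Section~\ref{sec:network} introduces the network. The master bijection is proved
in Section~\ref{sec:proof-master}, and the theorem on canonical orientations in
Section~\ref{sec:proof-canonical}.

\section{The master bijection}\label{sec:master}

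\subsection{Rooted hypermaps and hyperorientations}

Hypermaps have at least one edge, and may have loops and multiple edges. We
direct each edge $e$ so that its dark face $D(e)$ is on its right and its light
face $L(e)$ on its left, and we write $t(e)$ and $h(e)$ for its tail and head.
The edges following $e$ along $L(e)$ and along $D(e)$ are denoted by
$\lambda(e)$ and $\kappa(e)$. By connectedness, the permutations $\lambda$ and
$\kappa$ generate a group acting transitively on the edges.

A \emph{rooted hypermap} is of one of three types.
\begin{itemize}
\item Type $+$: a light face is marked as the \emph{outer face}.
\item Type $-$: a dark face whose contour is a simple cycle is marked as the
\emph{outer face}.
\item Type $0$: a vertex is marked as the \emph{root-vertex}.
\end{itemize}
In types $\pm$, the \emph{outer} vertices and edges are those incident to the
outer face, and the \emph{outer degree} $m$ is the degree of that face. In
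type~$0$ the root-vertex is the only outer element, and $m=0$. Everything else is
\emph{inner}. In type $+$ we call the outer face \emph{frozen}; in types $-$
and~$0$ we call all the outer elements \emph{frozen}. A \emph{directed cycle} is a
simple cycle that follows the directions of the edges. It is
\emph{counterclockwise} if the outer face, or the root-vertex, is strictly on its
right.

A \emph{light region} is a set $R$ of faces, not containing all of them, such
that $D(e)\in R$ implies $L(e)\in R$. Its \emph{boundary} $\partial R$ is the set
of edges with $L(e)\in R$ and $D(e)\notin R$. A vertex or an edge is
\emph{strictly inside} $R$ if all its incident faces are in $R$.

\begin{lem}\label{lem:winding}
Let $R$ be a non-empty light region that does not contain the outer face (in
type~$0$, that contains no face incident to the root-vertex). Then $\partial R$
contains a counterclockwise directed cycle.
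\end{lem}

\begin{proof}
The edges of $\partial R$ form the oriented boundary of $R$, so they split into
directed cycles. Send the root to infinity. The winding numbers of these cycles
around a point of $R$ add up to $1$, so one of them is positive.
\end{proof}

A \emph{hyperorientation} declares each edge to be \emph{1-way} or \emph{0-way}.
A \emph{circuit} is a directed cycle of 1-way edges. A hyperorientation is
\begin{itemize}
\item \emph{proper} if all outer edges are 1-way and no inner 1-way edge has a
frozen head;
\item \emph{accessible} if each vertex can be reached from each outer vertex by a
directed path of 1-way edges;
\item \emph{minimal} if it has no counterclockwise circuit, except for the outer
contour in type~$-$.
\end{itemize}
For $*\in\{+,-,0\}$, let $\cH_*$ be the set of hypermaps of type $*$ endowed with
a proper, accessible and minimal hyperorientation.

\begin{remark}
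The condition on frozen heads is recorded as a remark in \cite[Section~2.1]{BF}
and used throughout that paper; we have made it part of the definition. In
type~$0$ it replaces the convention that circuits through the root-vertex count
as counterclockwise. In type~$-$ it rules out, in particular, a clockwise circuit
touching the outer contour at a single vertex, as is necessary for
Theorem~\ref{thm:master}.
\end{remark}

\subsection{From hyperorientations to hypermobiles}

A \emph{hypermobile} is a plane tree whose vertices are \emph{round},
\emph{light square} or \emph{dark square}, in which every edge has exactly one
dark endpoint. Light vertices may carry dangling half-edges, called \emph{buds},
which count in their degree. We require at least one edge or bud. An edge is
\emph{round} if it has a round endpoint. The \emph{excess} is the number of round
edges minus the number of buds. Let $\cT_+$, $\cT_-$ and $\cT_0$ be the sets of
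hypermobiles of positive, negative and zero excess.

Given a rooted hypermap $H$, regard its vertices as round, and put in each face a
square vertex of the same color, which we identify with the face. For each edge
$e$, draw two arcs (Figure~\ref{fig:cell}):
\begin{itemize}
\item the \emph{light arc} $\ell_e$, from $L(e)$ to $D(e)$ across $e$;
\item the \emph{round arc} $r_e$, from $D(e)$ to $h(e)$, ending in the corner
between $e$ and $\kappa(e)$.
\end{itemize}
For a proper hyperorientation $\Omega$ of $H$, let $\Phi(\Omega)$ be the
following plane graph. Its vertices are the non-frozen vertices and faces of $H$.
Each non-frozen edge $e$ contributes $r_e$ if it is 1-way, and $\ell_e$ if it is
0-way. Finally, if $e$ is 1-way and $L(e)$ is not frozen, an initial piece of
$\ell_e$ is kept as a bud.

\begin{theo}\label{thm:master}
For $*\in\{+,-,0\}$, the mapping $\Phi$ is a bijection from $\cH_*$ to $\cT_*$.
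The outer degree is the absolute value of the excess.
\end{theo}

\subsection{The inverse mapping}\label{sec:closure}

Let $T$ be a hypermobile of excess $\eps$. At the dark end of each round edge,
add a half-edge, called a \emph{stem}, just before that edge in clockwise order.
The \emph{inner side} of the stem is the side facing its round edge. Walk
clockwise around $T$, reading stems as opening parentheses and buds as closing
parentheses. As long as possible, join a stem to a bud that follows it with no
unmatched stem or bud in between. This creates non-crossing \emph{chords}, which
cut the face of $T$ into \emph{regions}. Each chord separates that face into two
parts. Its \emph{inside} is the part on the inner side of its stem, that is, the
part along the walk from the stem to the bud.

We use the familiar description of the matching of a cyclic parenthesis word.
\begin{itemize}
\item[(P)] The system obtained is the only non-crossing system of chords from
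stems to buds such that the unmatched half-edges are all of one kind, and some
region, called the \emph{exterior}, lies outside every chord and contains all the
unmatched half-edges. Each other region borders the inner side of exactly one
chord.
\end{itemize}
If $\eps\neq0$, put a new square vertex $z$ in the exterior, light if $\eps>0$ and
dark if $\eps<0$, and join it to the $|\eps|$ unmatched half-edges by
\emph{legs}. The resulting map is the \emph{closure} of $T$. Delete its round
vertices and take the dual. Declare the edges dual to chords and legs to be
1-way, and the others 0-way. Root the result at the face $z$ or, if $\eps=0$, at
the vertex dual to the exterior. We denote it by $\Psi(T)$. In
Section~\ref{sec:proof-master} we show that $\Psi$ is well defined and is the
inverse of $\Phi$.

\section{Bijections for charged hypermaps}\label{sec:charged}

A \emph{charge function} $\si$ on a rooted hypermap $H$ assigns a real number to
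each vertex and each face. For a light region $R$, let $\si(R)$ be the total
charge of the faces in $R$ and of the vertices strictly inside $R$. We say that
$R$ \emph{surrounds the root} if some outer edge is strictly inside $R$ (in
type~$+$), or if all outer vertices are strictly inside $R$ (in types $-$
and~$0$).

\begin{Def}
The charge function $\si$ \emph{fits} $H$ if the following conditions hold.
\begin{itemize}
\item[(F1)] The charges add up to $0$. Frozen vertices have charge $0$, and the
other vertices have positive charge. The outer face has charge $m$ in type $+$,
and $-m$ in type~$-$.
\item[(F2)] Every light region $R$ satisfies $|\partial R|\geq\si(R)$, and the
inequality is strict if $R$ surrounds the root.
\end{itemize}
\end{Def}

A hyperorientation is \emph{consistently weighted} if each edge $e$ has a real
weight $w(e)$, which is positive exactly when $e$ is 1-way, and equal to $1$ when
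$e$ is frozen. The weight of a vertex is the sum of the weights of the 1-way edges
entering it. The weight of a light face is the sum over its 0-way edges, and that
of a dark face is the sum over all its edges. We call such a hyperorientation
\emph{$\si$-weighted} if
\begin{equation}\label{eq:charges}
\si(a)=\begin{cases}
w(a) & \text{for every vertex } a,\\
w(a)+\deg(a) & \text{for every light face } a,\\
-w(a)-\deg(a) & \text{for every dark face } a,
\end{cases}
\end{equation}
except that in type $-$ we ask for $\si(a)=w(a)-1$ at the outer vertices and
$\si(a)=-w(a)$ at the outer face.

\begin{theo}\label{thm:canonical}
Let $H$ be a hypermap of type $*\in\{+,-,0\}$ with a charge function $\si$. Then
$H$ has a $\si$-weighted hyperorientation in $\cH_*$ if and only if $\si$ fits
$H$, and in that case it has only one.
\end{theo}

The proof is given in Section~\ref{sec:proof-canonical}. A hypermobile is
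\emph{consistently weighted} if its round edges have positive real weights and
its other edges have non-positive real weights. The weight of a vertex is the sum
of the weights of its edges. The \emph{charge} of a round, light or dark vertex is
given by the first, second or third line of~\eqref{eq:charges}, respectively. We
can now state the main theorem of~\cite{BF}.

\begin{theo}\label{thm:main}
For $*\in\{+,-,0\}$, there is a bijection between the pairs $(H,\si)$, where $H$
is a hypermap of type $*$ and $\si$ fits $H$, and the consistently weighted
hypermobiles in $\cT_*$. Inner faces correspond to square vertices of the same
color, degree and charge. Non-frozen vertices correspond to round vertices of the
same charge. The outer degree is the absolute value of the excess.
\end{theo}

\begin{proof}
A consistently weighted hyperorientation is $\si$-weighted for exactly one $\si$.
So Theorem~\ref{thm:canonical} identifies the pairs $(H,\si)$ with the
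consistently weighted elements of $\cH_*$. Apply $\Phi$, and give the weight of
each non-frozen edge to the edge it contributes. This is a bijection by
Theorem~\ref{thm:master}. It preserves the degrees of the inner faces and the
weights of the non-frozen vertices and faces, hence their charges.
\end{proof}

\section{Application to hypermaps of given ingirth}\label{sec:ingirth}

The \emph{ingirth} of a hypermap with a marked outer face is the least length of
a counterclockwise directed cycle. For $d\geq1$, a consistently weighted
hypermobile is \emph{$d$-weighted} if its round and light vertices have
charge~$d$, and each dark vertex $a$ has charge $d-d\deg(a)$. The other principal
result of~\cite{BF} follows from Theorem~\ref{thm:main}.

\begin{theo}\label{thm:ingirth}
Hypermaps of ingirth $d$ with a dark outer face of degree $d$ are in bijection
with $d$-weighted hypermobiles. Inner faces correspond to square vertices of the
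same color and degree.
\end{theo}

\begin{proof}
The contour of a dark outer face splits into counterclockwise directed cycles, so
the hypermaps in the statement have a simple contour and are of type $-$. In a
weighted hypermobile, the dark vertices have the same total weight as the other
vertices. By~\eqref{eq:charges}, this says that the excess is minus the total
charge. For a $d$-weighted hypermobile the total charge is $d$ times the number of
vertices minus $d$ times the number of edges, so the excess is $-d$.

Now let $H$ be of type $-$ with outer face $f_0$ of degree $d$. Give charge $d$ to
inner vertices and light faces, $d-d\deg(f)$ to each inner dark face $f$, $0$ to
outer vertices, and $-d$ to $f_0$. Euler's formula gives (F1). By
Theorem~\ref{thm:main}, it remains to show that (F2) holds if and only if the
ingirth is $d$.

Let $K$ be a light region that avoids $f_0$ and is connected through shared edges.
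Suppose it has $n_2$ faces, and $n_1$ edges and $n_0$ vertices strictly inside.
The degrees of its dark faces add up to $n_1$, so $\si(K)=d(n_2-n_1+n_0)$. The
subgraph of the dual map induced by $K$ has $n_2$ vertices, $n_1$ edges and at
least $n_0+1$ faces. Hence $\si(K)\leq d$, with equality if $K$ is the interior of
a simple cycle. Thus (F2) implies that the ingirth is $d$.

Conversely, assume that the ingirth is $d$. Then
$|\partial K|\geq d\geq\si(K)$ by Lemma~\ref{lem:winding}. Summing over components
gives (F2) for the regions avoiding $f_0$. If $f_0\in R$, then removing $f_0$ from
$R$ increases both $|\partial R|$ and $\si(R)$ by $d$, so again
$|\partial R|\geq\si(R)$. If moreover $R$ surrounds the root, the inner faces
incident to outer vertices all lie in one component $K$ of $R\setminus\{f_0\}$.
Its boundary contains the $d$ outer edges, and also an inner edge because $R$
misses some face. So $|\partial K|>d$, and the inequality is strict.
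\end{proof}

\section{The network of a rooted hypermap}\label{sec:network}

Fix a rooted hypermap $H$. Let $\hN$ be the plane directed graph formed by all the
arcs $\ell_e$ and $r_e$. We call its vertices \emph{nodes} and its faces
\emph{cells}. The light arcs form the dual map of $H$. In the face of this dual map
that contains a vertex $v$, the round arcs join $v$ to every dark corner. Hence the
cells are quadrangles, one for each light corner of $H$. Let $Q_e$ be the cell
containing the corner between $e$ and $\lambda(e)$. Its nodes are $L(e)$, $D(e)$,
$h(e)$ and $D(\lambda(e))$. As Figure~\ref{fig:cell} shows,
\begin{equation}\label{eq:sides}
\begin{array}{l}
\ell_e\text{ has }Q_e\text{ on its left and }Q_{\lambda^{-1}(e)}\text{ on its right,}\\[2pt]
r_e\text{ has }Q_e\text{ on its left and }Q_{\lambda^{-1}\kappa(e)}\text{ on its right.}
\end{array}
\end{equation}

\begin{figure}[ht]
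\centering
\begin{tikzpicture}[>=stealth,scale=.9]
\coordinate (h) at (0,0);
\coordinate (L) at (-2.6,-2);
\coordinate (D) at (2,-2);
\coordinate (E) at (-2.6,1.2);
\fill[black!8] (L)--(D)--(h)--(E)--cycle;
\draw[->,gray,shorten >=4pt] (0,-3.1) node[right,black]{$e$} -- (h);
\draw[->,gray] (h)--(-3.8,0) node[left,black]{$\lambda(e)$};
\draw[->,gray] (h)--(3.6,0) node[right,black]{$\kappa(e)$};
\draw[->,thick,shorten >=4pt] (L)--(D) node[pos=.75,below]{$\ell_e$};
\draw[->,thick,shorten >=4pt] (D)--(h) node[pos=.22,right]{$\;r_e$};
\draw[->,thick,shorten >=4pt] (L)--(E);
\draw[->,thick,shorten >=4pt] (E)--(h);
\node (Q) at (-1.4,-.85) {$Q_e$};
\node (A) at (-1.4,-2.9) {$Q_{\lambda^{-1}(e)}$};
\node (B) at (2.9,-.6) {$Q_{\lambda^{-1}\kappa(e)}$};
\draw[->,dashed] (A)--(Q);
\draw[->,dashed] (B)--(Q);
\node[circle,fill,inner sep=2pt,label=above right:{$h(e)$}] at (h) {};
\node[draw,fill=white,inner sep=3pt,label=left:{$L(e)$}] at (L) {};
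\node[draw,fill=black!70,inner sep=3pt,label=right:{$D(e)$}] at (D) {};
\node[draw,fill=black!70,inner sep=3pt,label=left:{$D(\lambda(e))$}] at (E) {};
\end{tikzpicture}
\caption{The cell $Q_e$ (shaded) and the two dual arcs entering it (dashed).
Edges of the hypermap are gray, and arcs of the network are bold.}
\label{fig:cell}
\end{figure}

Let $Z$ be the set of frozen vertices and faces, and let $N=\hN-Z$. The graph $N$
is connected. Indeed, in types $0$ and $-$ the inner faces are connected by light
arcs (in type $-$ because the outer contour is simple), and in type $+$ the
vertices and dark faces are connected by round arcs. In each case every remaining
node of $N$ is adjacent to one of these.

Call an edge $e$ \emph{free} if neither $L(e)$ nor $h(e)$ is frozen. This is
equivalent to $Q_e$ having no node in $Z$. There is always a non-free edge, and the
head of a non-free edge is an outer vertex. Since $Z$ is connected in $\hN$, the
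cells of $N$ are the $Q_e$ with $e$ free, together with one \emph{root cell} $o$,
which contains $Z$ and all the other $Q_e$. The following nodes, when not frozen,
lie on the boundary of $o$: the neighbors of $Z$, the outer vertices, and the faces
incident to a frozen vertex.

Let $N^*$ be the dual of $N$, where the dual $x^*$ of an arc $x$ crosses $x$ from
right to left. By~\eqref{eq:sides}, for $e$ free, \emph{the arcs of $N^*$ entering
$Q_e$ are exactly $\ell_e^*$ and $r_e^*$}. If $\gamma$ is a simple directed cycle of
$N^*$, let $X_\gamma$ be the set of nodes of $N$ on its left. The arcs crossed by
$\gamma$ all leave $X_\gamma$, and no other arc of $N$ joins $X_\gamma$ to its
complement. In particular $X_\gamma$ is neither empty nor the set of all nodes
of~$N$.

A set $X$ of nodes of $\hN$ is \emph{closed} if no arc of $\hN$ enters it.
Equivalently, the set $R$ of faces in $X$ is a light region or the set of all
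faces, and the vertices in $X$ are strictly inside $R$.

\begin{lem}\label{lem:spread}
Suppose that $H$ has an accessible hyperorientation. Let $X$ be a closed set that
contains an outer vertex. If no arc $r_e$ with $e$ 1-way leaves $X$, then $X$
contains all the nodes of $\hN$.
\end{lem}

\begin{proof}
If $e$ is 1-way and $t(e)\in X$, then $D(e)\in X$ because $X$ is closed, and so
$h(e)\in X$. By accessibility $X$ contains all the vertices. Being closed, it then
contains all the faces.
\end{proof}

\section{Proof of Theorem~\ref{thm:master} on the master bijection}
\label{sec:proof-master}

\subsection{Minimal accessible hyperorientations and arborescences}
\label{sec:arbo}

Properness prescribes the status of each non-free edge and puts no condition on the
free ones. Let $\Omega$ be proper and let $T=\Phi(\Omega)$. Apart from its buds, $T$
is a spanning subgraph of $N$. A free edge has both of its arcs in $N$. A non-free
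edge has at most one, and if it has one, that arc is in $T$. So the arcs of $N$
missing from $T$ are the arcs $x_e$, for $e$ free, where we set
\[
\big(x_e,\pi(e)\big)=
\begin{cases}
\big(\ell_e,\ \lambda^{-1}(e)\big) & \text{if $e$ is 1-way},\\
\big(r_e,\ \lambda^{-1}\kappa(e)\big) & \text{if $e$ is 0-way}.
\end{cases}
\]
The arc $x_e^*$ goes from the cell containing $Q_{\pi(e)}$ to $Q_e$. Thus the set
$A=\{x_e^*: e\text{ free}\}$ has one arc entering each cell other than $o$. By
planar duality, $T$ is a tree if and only if $A$ is a spanning tree of $N^*$. This
leaves two possibilities.
\begin{itemize}
\item $T$ is a tree. Then $A$ is an \emph{arborescence}, that is, a spanning tree
directed away from $o$. Equivalently, iterating $\pi$ from any edge leads to a
non-free edge.
\item $T$ is not a tree. Then $A$ contains a simple directed cycle, which
avoids~$o$.
\end{itemize}

\begin{prop}\label{prop:tree}
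A proper hyperorientation $\Omega$ is accessible and minimal if and only if
$T=\Phi(\Omega)$ is a tree.
\end{prop}

\begin{proof}
Suppose that $T$ is a tree. The head of $\pi(e)$ is $t(e)$ if $e$ is 1-way, and
$h(e)$ otherwise. So iterating $\pi$ from $e$ traces backwards a path of 1-way edges
from an outer vertex to $h(e)$. As the outer edges are 1-way, $\Omega$ is accessible.

Let $C$ be a counterclockwise circuit other than the outer contour of type $-$. By
properness, a circuit through a frozen vertex uses only outer edges, so $C$ has no
frozen vertex, and $Z$ lies strictly on its right. Let $F$ be the set of edges whose
light face is on the left of $C$. It is non-empty, consists of free edges, and is
stable under $\lambda^{-1}$. If $e\in F$ is 0-way, then $e$ is not on $C$, so $D(e)$
is on the left of $C$. Then $\kappa(e)$ is not on $C$ either, so $\kappa(e)\in F$.
Hence $\pi(F)\subseteq F$, and iterating $\pi$ in $F$ never leads to a non-free edge.
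This contradiction shows that $\Omega$ is minimal.

Suppose now that $T$ is not a tree. Let $\gamma$ be a simple directed cycle in $A$,
and let $X=X_\gamma$. No arc of $N$ enters $X$ and no arc of $T$ leaves it. If $o$ is
on the left of $\gamma$, then $X\cup Z$ contains the neighbors of $Z$ and the outer
vertices. It is therefore closed, and Lemma~\ref{lem:spread} shows that $\Omega$ is
not accessible. If $o$ is on the right, then $X$ has no node on the boundary of $o$.
So $X$ is closed, and its faces form a light region $R$ to which
Lemma~\ref{lem:winding} applies. An edge $e\in\partial R$ is not frozen, since $L(e)$
is incident to no frozen vertex. It is 1-way, since $\ell_e$ leaves $X$ and so is not
in $T$. Hence $\Omega$ is not minimal.
\end{proof}

\subsection{Opening and then closing}\label{sec:open-close}

Let $\Omega\in\cH_*$. By Proposition~\ref{prop:tree}, $T=\Phi(\Omega)$ is a
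hypermobile. Add to $T$ all the missing light arcs, and the square vertex $z$ of the
outer face if there is one. If $e$ is an inner 1-way edge, then $e$ is free, and
$\ell_e$ is a chord joining a bud to the stem of $r_e$. Its inner side is its left
side. If $e$ is an outer edge, then $\ell_e$ joins $z$ to a stem in type $+$, and to
a bud in type $-$. So the excess is $m$, $-m$ or $0$ according to the type, and
$T\in\cT_*$.

The root cell lies in a single region, which contains the unmatched half-edges.
Consider a chord $\ell_e$. The path from $o$ to $Q_e$ in the arborescence $A$ does not
cross $T$. It crosses $\ell_e$ exactly once, at its last step, from right to left. So
$o$ is outside this chord. By (P), the map we have drawn is the closure of $T$, and
$o$ lies in the exterior. Deleting the round vertices leaves the dual of $H$, so
$\Psi(T)=\Omega$.

\subsection{Closing and then opening}

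Let $T$ be a hypermobile of excess $\eps$, and let $M$ be its closure. Follow a round
edge from its dark end, on the side of its stem, to a corner at its round end. This
matches the stems bijectively with the corners at round vertices. Each such
\emph{round corner} lies in the face of $M$ that borders the inner side of its stem.

By (P), each region other than the exterior therefore has exactly one round corner.
If $\eps>0$, the legs cut the exterior into $\eps$ faces with one round corner each.
If $\eps<0$, they cut it into $-\eps$ faces with no round corner. If $\eps=0$, the
exterior is a face with no round corner.

So no face of $M$ has two round corners. Consecutive neighbors of a round vertex are
thus joined, along a face, by a path avoiding the round vertices, and deleting the
round vertices leaves a connected map. Its faces are the faces of $M$ with no round
corner and, for each round vertex, the union of the faces around it. The dual of this
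map is a hypermap, whose vertices are the round vertices of $T$ and the faces of $M$
with no round corner. The latter are exactly the frozen vertices. For $\eps<0$ there
are $-\eps$ of them, so the outer contour is simple. Hence $\Psi(T)$ is a
hyperorientation of a rooted hypermap of the required type.

The outer edges are dual to the legs, so they are 1-way. Every non-frozen 1-way edge
$e$ is dual to a chord or leg that contains a stem. The round edge of that stem is
$r_e$, and so $h(e)$ is not frozen. Thus $\Psi(T)$ is proper and $\Phi(\Psi(T))=T$. By
Proposition~\ref{prop:tree}, $\Psi(T)$ is accessible and minimal. This proves
Theorem~\ref{thm:master}.\qed

\section{Proof of Theorem~\ref{thm:canonical} on canonical orientations}
\label{sec:proof-canonical}

\subsection{Weights as flows}

Define the \emph{demand} of a node $a$ of $\hN$ by
\[
b(a)=\begin{cases}
\si(a) & \text{if $a$ is a vertex},\\
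\si(a)-\deg(a) & \text{if $a$ is a light face},\\
\si(a)+\deg(a) & \text{if $a$ is a dark face},
\end{cases}
\]
and write $b(X)=\sum_{a\in X}b(a)$. The total demand equals the total charge. The
conditions of (F1) on the frozen vertices and the outer face say that $b$ vanishes on
$Z$. If $X$ is closed and its faces form a light region $R$, then the degrees of the
light faces in $R$ add up to $|\partial R|$ more than those of the dark faces.
Therefore
\begin{equation}\label{eq:cut}
-b(X)=|\partial R|-\si(R)+\sum_{v\notin X,\ v\text{ strictly inside }R}\si(v).
\end{equation}

A \emph{flow} is a real function on the arcs of $N$ such that, at each node $a$ of $N$,
the inflow minus the outflow is $b(a)$. By planar duality, a function $\ph'$ differs
from a flow $\ph$ by
\begin{equation}\label{eq:potential}
\ph'(x)-\ph(x)=p(\tail x^*)-p(\head x^*),
\end{equation}
for some function $p$ on the cells of $N$, if and only if $\ph'$ is also a flow.

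Let $\Omega$ be proper and consistently weighted, and let $T=\Phi(\Omega)$. For each
non-frozen edge $e$, give the value $|w(e)|$ to its arc in $T$. Give the value $0$ to
the other arcs of $N$. The resulting function $\ph$ is
\begin{equation}\label{eq:support}
\text{non-negative, zero outside $T$, and positive on the round arcs of $T$.}
\end{equation}
Conversely, each function satisfying~\eqref{eq:support} comes from a unique consistent
weighting of $\Omega$. At the nodes of $N$, condition~\eqref{eq:charges} says that $\ph$
is a flow. At the nodes of $Z$ the weights are forced by properness: they are $0$ in
types $+$ and $0$, while in type $-$ they are $1$ at the outer vertices and $m$ at the
outer face. Hence
\begin{equation}\label{eq:dictionary}
\Omega\text{ is $\si$-weighted}\iff b\text{ vanishes on $Z$ and $\ph$ is a flow.}
\end{equation}

\subsection{Necessity of the fitting condition}

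Let $\Omega\in\cH_*$ be $\si$-weighted, with flow $\ph$. Then $b$ vanishes on $Z$, and
the total demand is $0$ because a flow exists. Each non-frozen vertex is the head of an
arc of the tree $T$, so its charge is positive. This gives (F1).

Let $R$ be a light region, and let $X$ be the closed set made of $R$ and the vertices
strictly inside $R$. Extend $\ph$ by zero to $\hN$; it still meets all the demands.
By~\eqref{eq:cut}, $|\partial R|-\si(R)=-b(X)$ is the total flow leaving $X$, so it is
non-negative.

Suppose that it is zero and that $R$ surrounds the root. By~\eqref{eq:support}, no round
arc of $T$ leaves $X$. In types $-$ and $0$, the set $X$ contains all the outer vertices,
so no arc $r_e$ with $e$ frozen leaves $X$ either. In type $+$, there is an outer edge $e$
with $D(e)\in X$, and $X$ contains the outer vertex $h(e)$ because $r_e\in T$. In all
cases Lemma~\ref{lem:spread} shows that $R$ contains every face, a contradiction. This
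gives (F2).

\subsection{Existence}

Assume that $\si$ fits $H$. We first translate this into a property of the cycles
of~$N^*$.

\begin{lem}\label{lem:cycles}
Every simple directed cycle $\gamma$ of $N^*$ satisfies $-b(X_\gamma)\geq0$. The
inequality is strict in the following two cases:
\begin{itemize}
\item[(a)] $o$ lies strictly on the left of $\gamma$;
\item[(b)] $\gamma$ enters $o$ through the dual of a round arc.
\end{itemize}
\end{lem}

\begin{proof}
Let $X=X_\gamma\cup Z$ if $H$ is of type $+$ or if (a) holds, and let $X=X_\gamma$
otherwise. This set is closed. Indeed, no arc enters $Z$ in type $+$, no arc leaves $Z$ in
the other types, and in case (a) all the neighbors of $Z$ are in $X$. Also
$b(X)=b(X_\gamma)$.

If $X$ contains all the faces, then $-b(X)$ is the total charge of the vertices outside
$X$. One of them is not frozen, so $-b(X)>0$. Otherwise the faces of $X$ form a light
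region $R$, and $-b(X)\geq|\partial R|-\si(R)\geq0$ by~\eqref{eq:cut}. It remains to see
that $R$ surrounds the root in cases (a) and (b). In case (a), $X$ contains all the outer
vertices, which suffices in every type. In case (b), the round arc is an arc $r_e$ of $N$
with $e$ not free. So $H$ is of type $+$ and $e$ is an outer edge. The tail $D(e)$ of $r_e$
is in $X$, and hence $e$ is strictly inside $R$.
\end{proof}

Since $N$ is connected and its total demand is $0$, there is a flow $\ph_0$, possibly with
negative values; one can be found on any spanning tree. Give each arc $x^*$ of $N^*$ the
\emph{length} $\ph_0(x)$. The length of a simple directed cycle $\gamma$ is the flow leaving
$X_\gamma$, namely $-b(X_\gamma)$. By Lemma~\ref{lem:cycles}, no cycle has negative length.

Every cell can be reached from $o$ in $N^*$. Indeed, by~\eqref{eq:sides}, the free edges $e$
for which $Q_e$ cannot be reached form a set stable under $\lambda^{-1}$ and
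$\lambda^{-1}\kappa$. This set misses the non-free edges, so it is empty by transitivity.
Hence the distance $\delta$ from $o$ is well defined and finite, and we put
\begin{equation}\label{eq:formula}
\ph(x)=\ph_0(x)+\delta(\tail x^*)-\delta(\head x^*).
\end{equation}
This is a flow by~\eqref{eq:potential}, and it is non-negative by the triangle inequality.
Call $x^*$ \emph{tight} if $\ph(x)=0$. Shortest paths from $o$ consist of tight arcs, and a
cycle of tight arcs has length $0$.

Let $\Omega$ be the proper hyperorientation in which
\begin{center}
\emph{a free edge $e$ is 1-way if and only if $\ph(r_e)>0$,}
\end{center}
and let $T$, $x_e$ and $A$ be as in Section~\ref{sec:arbo}. By
Proposition~\ref{prop:tree} and~\eqref{eq:dictionary}, it suffices to check that $\ph$
satisfies~\eqref{eq:support} and that $T$ is a tree.

\smallskip
\emph{The flow is zero outside $T$.} Let $e$ be free. A shortest path to $Q_e$ ends with
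$r_e^*$ or $\ell_e^*$, so one of these arcs is tight. If $r_e^*$ is tight, then $x_e=r_e$.
Otherwise $x_e=\ell_e$, and $\ell_e^*$ is tight. So all the arcs of $A$ are tight.

\smallskip
\emph{The flow is positive on the round arcs $r_e$ of $T$.} For $e$ free this is the
definition of $\Omega$. For $e$ not free, $r_e^*$ enters $o$. If it were tight, then adding
it to a simple shortest path from $o$ to its tail would give a cycle of length $0$,
contrary to Lemma~\ref{lem:cycles}(b).

\smallskip
\emph{The graph $T$ is a tree.} If not, $A$ contains a simple directed cycle $\gamma$, which
avoids $o$ and has length $0$. Follow a shortest path $P$ from $o$ until it first meets
$\gamma$, at a cell $Q_e$. The path and the cycle enter $Q_e$ by different arcs, so both
$r_e^*$ and $\ell_e^*$ are tight. Hence $e$ is 0-way, $\gamma$ uses $r_e^*$, and $P$ ends
with $\ell_e^*$. Since $\gamma$ crosses $r_e$, the node $D(e)$ is on its left. The arc
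$\ell_e$ is incident to $D(e)$ and is not crossed by $\gamma$, so it is on the left too.
Now $P$ crosses $\ell_e$ and meets $\gamma$ only at its last cell. So its starting cell $o$
is strictly on the left of $\gamma$, contrary to Lemma~\ref{lem:cycles}(a).

\subsection{Uniqueness}

Take two $\si$-weighted hyperorientations of $H$ in $\cH_*$, with flows $\ph,\ph'$ and
arborescences $A,A'$. Write $\ph'-\ph$ as in~\eqref{eq:potential}, with $p(o)=0$. If
$x^*\in A$, then $\ph(x)=0\leq\ph'(x)$. So $p$ is non-increasing along $A$, and $p\leq0$
everywhere. In the same way $p$ is non-decreasing along $A'$, and $p\geq0$. Hence
$\ph=\ph'$. The flow determines the weight $w(e)=\ph(r_e)-\ph(\ell_e)$ of each non-frozen
edge, where an arc outside $N$ counts as $0$. The weights determine the hyperorientation.
This proves Theorem~\ref{thm:canonical}, and with it Theorems~\ref{thm:main}
and~\ref{thm:ingirth}.\qed

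\begin{remark}
Formula~\eqref{eq:formula} is explicit. For a hypermap with $n$ edges and a fitting charge
function, it yields the hypermobile from one single-source shortest-path computation in a
planar directed graph with at most $2n$ arcs. It also shows that integer charges give
integer weights.
\end{remark}

\end{document}
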